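\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\def\calM{{\cal M}}
\def\calN{{\cal N}}
\def\calR{{\cal R}}
\def\calT{{\cal T}}
\def\bbM{{\mathbb M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Structures without reducts are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every complete theory in a finite language is interpretable in the theory of a graph with no proper non-trivial definable reducts. The new theory has the same stability spectrum as the old one, and is simple, or NIP, exactly when the old one is. By a second construction, every countable structure in a finite language is interpretable in a graph which has no proper non-trivial reducts in either the model-theoretic or the group-theoretic sense. This graph is $\omega$-categorical if the given structure is, and its automorphism group then maps onto that of the given structure.
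\end{abstract}

\section{Introduction}

Let $\calM$ be a structure with domain $M$. Following Bodirsky and Macpherson \cite{bm}, we distinguish two kinds of reduct. A {\em definable reduct} of $\calM$ is a structure on $M$ whose relations are $\emptyset$-definable in $\calM$. It is {\em trivial} if its relations can be defined from equality, and {\em proper} if $\calM$ is not $\emptyset$-definable in it. Whether there is a proper non-trivial definable reduct depends only on $\Th(\calM)$. For countable $\calM$, a {\em group-reduct} is given by a closed subgroup of $\Sym(M)$ containing $\Aut(\calM)$. The group $\Aut(\calM)$ is {\em maximal-closed} if it is a proper subgroup of $\Sym(M)$ and no closed group lies strictly between the two. The two kinds of reduct agree for $\omega$-categorical structures, but not in general.

What does a shortage of reducts say about a structure? Junker and Ziegler \cite{jz} asked whether a structure with finitely many reducts has to be $\omega$-categorical. The answer in \cite{bm} is negative: a $D$-relation on the ends of the trivalent tree has no proper non-trivial reducts of either kind, and certain locally finite distance-transitive graphs have no proper non-trivial definable reducts. Further examples come from projective and affine spaces, by work of Bogomolov and Rovinsky \cite{br} and of Kaplan and Simon \cite{ks}. Among $\omega$-categorical structures, the examples include the Henson graphs \cite{thomas} and continuum many Henson digraphs \cite{ak}.

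The stable examples and the $\omega$-categorical examples on this list are all very special. One might therefore hope to recover something of the Junker--Ziegler question inside a tame class, in the form of a structure theory for, say, the $\omega$-stable or the $\omega$-categorical structures without reducts. We show that these are as complicated as arbitrary structures in the same class.

Here are the two constructions. Graphs are undirected and loopless, and an {\em arc} is an ordered pair of adjacent vertices.

\begin{example}\label{ex:gamma}
Let $A$ be a countably infinite graph. Give each vertex of $A$ two new neighbours of degree one, and then add one vertex adjacent to all others. Replace every vertex of the resulting graph by a clique of size four, joining two such cliques completely if the original vertices were adjacent. Call the result $B$.

The graph $\Gamma=\Gamma(A)$ is built in $\omega$ stages, starting from a single edge. For each edge $\{u,v\}$ which first appeared at the previous stage, and each arc $(b,c)$ of $B$, attach $\aleph_0$ new copies of $B$ by identifying $b$ with $u$ and $c$ with $v$. The copies of $B$ used in the construction are the {\em blocks} of $\Gamma$.
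\end{example}

\begin{example}\label{ex:delta}
Let $A$ be a countably infinite structure in a finite relational language, with $\Aut(A)$ transitive. Up to interdefinability, each relation has arity at least two and holds only of tuples with distinct entries. Choose $s\geq 4$ and, for each relation symbol $R$, of arity $r$ say, distinct positive integers $m^R_1,\ldots,m^R_r$ with sum $\binom{s}{2}$. Do this so that different symbols receive different sets of integers. A graph whose edges are coloured by elements of $A$ is {\em admissible} if the following hold.
\begin{enumerate}
\item[(A1)] There is no clique of size $s+2$.
\item[(A2)] Every clique of size $s+1$ is monochromatic.
\item[(A3)] If $c_1,\ldots,c_r\in A$ are distinct and some clique of size $s$ has exactly $m^R_i$ edges of colour $c_i$ for each $i$, then $A\models R(c_1,\ldots,c_r)$.
\end{enumerate}
These conditions concern only cliques, so the finite admissible graphs have free amalgamation. Take their Fra\"iss\'e limit, in the language with one symbol for each colour, and let $\Delta=\Delta(A)$ be its underlying uncoloured graph.
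\end{example}

Our main results are the following two theorems. A structure is {\em finitely homogeneous} if it is interdefinable with a homogeneous structure in a finite relational language.

\begin{theorem}\label{thm:tame}
Let $T$ be a complete theory in a finite language, with infinite models. There is a complete theory $T^*$ of graphs such that:
\begin{enumerate}
\item[(1)] the models of $T^*$ have no proper non-trivial definable reducts;
\item[(2)] $T$ is interpretable in $T^*$, with parameters;
\item[(3)] $T^*$ is $\lambda$-stable if and only if $T$ is, for every infinite cardinal $\lambda$, and likewise $T^*$ is simple, or NIP, if and only if $T$ is.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $\calM$ be a countably infinite structure in a finite language. There is a countable graph $\Delta$ such that:
\begin{enumerate}
\item[(1)] $\Aut(\Delta)$ is maximal-closed, and $\Delta$ has no proper non-trivial definable reducts;
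\item[(2)] $\calM$ is interpretable in $\Delta$, with parameters;
\item[(3)] if $\calM$ is $\omega$-categorical, then so is $\Delta$, the interpretation needs no parameters, and the induced continuous homomorphism $\Aut(\Delta)\to\Aut(\calM)$ is surjective;
\item[(4)] if $\calM$ is finitely homogeneous, then so is $\Delta$.
\end{enumerate}
\end{theorem}

The theory $T^*$ is never $\omega$-categorical. Thus the Junker--Ziegler question has counterexamples which are $\omega$-stable, superstable but not $\omega$-stable, strictly stable, simple unstable, and NIP unstable. Moreover, within each class, the counterexamples interpret every member with a finite language. Theorem~\ref{thm:tame} concerns definable reducts only; we do not know a group-theoretic version of it (Question~\ref{q:group}).

If one does not ask to preserve any tameness, part of Theorem~\ref{thm:closed} can be read off from the literature. Arbitrary graphs can be coded in fields, for instance as in \cite{fk}, and by \cite{br} the collineation group of the projective plane over a countably infinite field is maximal-closed. Such planes are never $\omega$-categorical, and the coding gives no control of stability. The point of our theorems lies in Theorem~\ref{thm:tame}(3) and Theorem~\ref{thm:closed}(3),(4).

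Theorem~\ref{thm:tame} is in the spirit of Mekler's coding of graphs into nilpotent groups \cite{mekler}. The difficulty specific to our problem is that a coding tends to have a reduct which keeps the scaffolding and forgets what was coded. For instance, if copies of $B$ are glued in a treelike way at single vertices, the relation of lying in a common copy is such a reduct. We avoid this by gluing along edges, as triangles are glued in the Farey graph (for whose model theory see \cite{mt}). The edges are then determined by the way the blocks intersect. To show that every non-trivial reduct recovers the blocks, we first find in it a binary relation of bounded length, and then study pairs at the extreme distance. This last idea is also used for the distance-transitive graphs in \cite[Section~5]{bm}.

The proof of Theorem~\ref{thm:closed} adapts Thomas's treatment of the Henson graphs \cite{thomas}, in the language of canonical functions \cite{bp}. The cliques in (A2) play the part of the signal senders of \cite{bel}. Ramsey theory is applied only to finitely many colours at a time, so no Ramsey property of $\calM$ is needed. This matters, since finitely homogeneous structures need not have $\omega$-categorical Ramsey expansions \cite{bhk}; see Corollary~\ref{cor:ramsey}.

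Section~\ref{sec:gamma} describes the geometry of $\Gamma$. Parts (1) and (2) of Theorem~\ref{thm:tame} are proved in Section~\ref{sec:def}, and part (3) in Section~\ref{sec:stab}. Section~\ref{sec:delta} contains the proof of Theorem~\ref{thm:closed}, and Section~\ref{sec:further} some consequences and questions. We use saturated models of large cardinality freely; this is harmless, as the properties of theories under discussion are absolute.

\section{Treelike graphs}\label{sec:gamma}

Every structure in a finite language is bi-interpretable with a graph \cite[Section~5.5]{hodges}. Given $T$, we fix a countable graph $A$ bi-interpretable with a model of $T$, form $B$ and $\Gamma$ as in Example~\ref{ex:gamma}, and put $T^*:=\Th(\Gamma)$. We write $V$ for the vertex set of $\Gamma$, $E$ for adjacency, $d$ for the graph metric, and $G:=\Aut(\Gamma)$.

The graphs $A$ and $B$ are interpretable in each other, since the cliques of size four in the definition of $B$ are the classes of vertices with equal closed neighbourhoods. Hence $\Th(B)$ is $\lambda$-stable, simple or NIP exactly when $T$ is. We use two further properties of $B$.
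\begin{enumerate}
\item[(B1)] Every vertex has three {\em twins}: neighbours with which it can be transposed by an automorphism fixing all other vertices.
\item[(B2)] There are four {\em universal} vertices, each adjacent to every other vertex. In particular, $B$ stays connected when at most two vertices are removed.
\end{enumerate}

Let $\calT$ be the bipartite graph whose nodes are the edges and the blocks of $\Gamma$, an edge being joined to the blocks containing it. By construction $\calT$ is a tree, and for $x\in V$ the nodes containing $x$ form a subtree $\calT_x$. A {\em branch} at an edge $e$ is a connected component of the graph $\Gamma-e$ obtained by deleting both ends of $e$. By (B2), the branches at $e$ correspond to the components of $\calT-e$, so each contains $\beta\setminus e$ for exactly one block $\beta\supset e$. Every branch has unbounded distance from $e$, since it contains arbitrarily long sequences of disjoint edges, each separating the next from $e$.

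\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[(i)] Two distinct blocks meet in the empty set, a vertex or an edge.
\item[(ii)] A finite set of vertices, any two of which lie in a common block, is contained in a block.
\item[(iii)] If $x,y$ lie in no common block, then they lie in different branches at some edge.
\item[(iv)] If $D$ is a connected set disjoint from a block $\beta$, then the vertices of $\beta$ with a neighbour in $D$ form a clique of size at most two.
\item[(v)] A path which avoids an edge $\{u,v\}$, and runs from a neighbour of $u$ to a neighbour of $v$, meets a block containing $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two blocks contain distinct vertices $x,y$, then so does every node of $\calT$ between them, and one such node is an edge. This gives (i). Part (ii) is the Helly property of subtrees of a tree. In (iii), the subtrees $\calT_x$ and $\calT_y$ are disjoint. The shortest path between them begins and ends at blocks, and any edge-node on it is as required.

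In (iv), the subtrees $\calT_x$ for $x\in D$ all lie in one component of $\calT-\beta$. That component is attached to $\beta$ through an edge $f\subset\beta$, and $f$ contains all neighbours of $D$ in $\beta$. In (v), the path lies in one branch at $\{u,v\}$; let $\beta\supset\{u,v\}$ be the corresponding block. If the path missed $\beta$, its neighbours in $\beta$ would lie in an edge $f\neq\{u,v\}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(i)] $G$ is transitive on arcs.
\item[(ii)] Let $U$ be a branch at $e$. For infinitely many branches $U'$ at $e$, some element of $G$ interchanges $U$ and $U'$ and fixes all other vertices.
\item[(iii)] $G$ is primitive on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any arc $(u,v)$ of $\Gamma$ and any arc $(b,c)$ of $B$, there are $\aleph_0$ blocks $\beta$ with $(\beta,u,v)\cong(B,b,c)$. Hence any isomorphism between two arcs, or between two blocks, extends to an automorphism, by working outwards along $\calT$. If the given map fixes an edge $e$ pointwise, we may take the identity on all branches at $e$ which are not involved. This proves (i) and (ii).

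For (iii), let $\approx$ be a $G$-invariant equivalence relation, with $x\approx y$ and $x\neq y$. If $x,y$ lie in a block $\beta$, choose a twin $y'\neq x$ of $y$ in $\beta$. Otherwise let $\beta$ be the node of $\calT_y$ nearest to $\calT_x$, let $e$ be the next node towards $\calT_x$, and choose a twin $y'\notin e$ of $y$ in $\beta$. In both cases the transposition $(y\;y')$ of $\beta$ extends to an element of $G_x$. So $y\approx y'$. These vertices are adjacent, so $\approx$ is universal by (i) and connectedness.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $x\in V$, let $F\subset V$ be finite, and let $j,r\in{\mathbb N}$.
\begin{enumerate}
\item[(i)] There is a neighbour $w$ of $x$ such that every path from $w$ to $F$ which avoids $x$ has length greater than $j$.
\item[(ii)] There is $z$ with $d(z,x)=r+1$ such that every path of length at most $2r+1$ from $z$ to $F$ passes through $x$.
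\end{enumerate}
\end{lemma}

\begin{proof}
Choose a neighbour $w_0\notin F$ of $x$. Given $w_i$, choose a common neighbour $w_{i+1}$ of $x$ and $w_i$ in a branch at $\{x,w_i\}$ which is disjoint from $F\cup\{w_0,\ldots,w_{i-1}\}$. A path from $w_j$ to $F$ avoiding $x$ has to pass through each of $w_{j-1},\ldots,w_0$. This gives (i). For (ii), take $j=2r+1$ and choose $z$ at distance $r+1$ from $x$ in the branch at $\{x,w_j\}$ containing $w_{j+1}$.
\end{proof}

Finally we record the form of Gaifman's locality theorem \cite{gaifman} that we need. It implies that the truth of a formula depends only on the isomorphism type of a neighbourhood of its arguments, of a radius determined by the formula. Since $G$ is transitive, we obtain the following.

\begin{lemma}\label{lem:local}
For each formula $\phi(x,\bar y)$ there is $r$ such that, for every $\bar b$, the truth value of $\phi(a,\bar b)$ in $\Gamma$ is the same for all $a$ at distance greater than $r$ from every entry of $\bar b$.
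\end{lemma}

We write $\phi^\infty(\bar b)$ for this truth value. The relation $\phi^\infty$ is $\emptyset$-definable in $\Gamma$.

\section{Proof of Theorem~\ref{thm:tame} -- definable reducts}\label{sec:def}

Let $\calN$ be a non-trivial definable reduct of $\Gamma$. We must show that $E$ is $\emptyset$-definable in $\calN$. Let $\calR$ be the smallest family of relations which contains those $\emptyset$-definable in $\calN$ and is closed under first-order definitions and under the operation $\phi\mapsto\phi^\infty$. We first prove that $E\in\calR$, and then that $\calR$ contains nothing new.

Every member of $\calR$ is $\emptyset$-definable in $\Gamma$. It is also definable in $\calN$ {\em with parameters}. To see this, let $\phi(x,\bar y)$ and $r$ be as in Lemma~\ref{lem:local}, and choose $2|\bar y|+1$ vertices $c_i$ at pairwise distances greater than $2r$. Each entry of a tuple $\bar b$ is within distance $r$ of at most one $c_i$. So $\phi^\infty(\bar b)$ holds if and only if $\phi(c_i,\bar b)$ holds for a majority of the $i$.

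\begin{claim}\label{c:bounded}
$\calR$ contains a non-empty symmetric irreflexive binary relation $\Lambda$ on which $d$ is bounded.
\end{claim}

\begin{proof}
Since $\calN$ is non-trivial, some $R\in\calR$ is not constant on tuples of distinct vertices. Choose $R$ of least arity $k+1$. As $G$ is transitive, $k\geq1$. Choose $r$ which works in Lemma~\ref{lem:local} for each argument of $R$.

Applying the operation ${}^\infty$ to any one argument of $R$ gives a $k$-ary member of $\calR$, which is constant on tuples of distinct vertices. These $k+1$ constants are equal, as each is the value of $R$ on a tuple with all pairwise distances greater than $r$. Negating $R$ if necessary, we may suppose that they are all false. We may also suppose that $R$ holds only of tuples of distinct vertices. Then, in a tuple satisfying $R$, every entry is within distance $r$ of another entry.

The relation $\exists x\,R(x,y_1,\ldots,y_k)$ is non-empty, so by minimality it holds of all tuples of distinct vertices. Choose the $y_i$ at pairwise distances greater than $2r$, and choose a witness $x$. Every $y_i$ is within distance $r$ of $x$, so $k=1$. Now put $\Lambda:=R\cup R^{-1}$.
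\end{proof}

Let $n$ be the greatest distance between two $\Lambda$-related vertices. Write $\Lambda(y)$ for the set of $\Lambda$-neighbours of $y$.

\begin{claim}\label{c:pendant}
Let $(u,w)$ be an arc and $v\notin\{u,w\}$. There are a branch $W$ at $\{u,w\}$ with $v\notin W$, and a vertex $y\in W$, such that $u\in\Lambda(y)\subseteq W\cup\{u,w\}$.
\end{claim}

\begin{proof}
Choose $a,x$ with $\Lambda(a,x)$ and $d(a,x)=n$. Take a neighbour $t\neq a$ of $x$, and a neighbour $x'$ of $x$ in a branch at $\{x,t\}$ not containing $a$. Then
\[d(a,x')\geq 1+\min\{d(a,x),d(a,t)\}\geq n.\]
Both ends of the edge $\{x,x'\}$ are thus at distance at least $n$ from $a$. So every vertex in a branch at $\{x,x'\}$ other than the one containing $a$ is at distance greater than $n$ from $a$, and is not in $\Lambda(a)$. Now move $(x,x')$ to $(u,w)$, and move the branch away from $v$, using Lemma~\ref{lem:sym}.
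\end{proof}

\begin{claim}\label{c:path}
Let $(u,v)$ be an arc. There are a branch $U$ at $\{u,v\}$ and vertices $y^0,\ldots,y^l\in U$ such that:
\begin{enumerate}
\item[(i)] $u\in\Lambda(y^0)\subseteq U\cup\{u\}$ and $v\in\Lambda(y^l)\subseteq U\cup\{v\}$;
\item[(ii)] for each $t<l$ we have $\Lambda(y^t,y^{t+1})$, and every walk from $y^t$ to $y^{t+1}$ through $u$ or $v$ has length greater than $n$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $w$ be a common neighbour of $u$ and $v$, and let $U$ be the branch at $\{u,v\}$ containing $w$. A branch at $\{u,w\}$ which omits $v$ is contained in $U$, and so is a branch at $\{v,w\}$ which omits $u$. Hence Claim~\ref{c:pendant}, applied to $(u,w)$ and to $(v,w)$, gives two vertices of $U$ with the properties required of $y^0$ and $y^l$ in (i).

These two vertices are joined by a path of $\Gamma$ inside $U$. It therefore suffices to join the ends of an arbitrary edge $f\subset U$ by a sequence in $U$ satisfying (ii). Let $\Lambda_n$ consist of the pairs in $\Lambda$ at distance exactly $n$. This is a non-empty $G$-invariant graph, so it is connected by Lemma~\ref{lem:sym}(iii). Take a $\Lambda_n$-path between the ends of $f$. Let $W$ be the branch at $f$ containing $u$ and $v$. By Lemma~\ref{lem:sym}(ii), we may suppose that the vertices of this path lie in $V\setminus W$, which is a subset of $U$. A geodesic between two vertices of $V\setminus W$ cannot enter $W$, since it would have to enter and leave through the edge $f$. So no geodesic between consecutive vertices of our path meets $\{u,v\}$, and (ii) follows.
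\end{proof}

By arc-transitivity, one value of $l$ serves for all arcs. Let $\rho$ be the quantifier rank of a definition of $\Lambda$ in $\Gamma$. Let $\theta$ be the number of classes of graphs with three distinguished vertices, under equivalence up to quantifier rank $\rho$. Put $N:=2l\theta+3$.

Define $K(u,v)$ to hold if $u\neq v$ and there are vertices $y^t_i$, for $0\leq t\leq l$ and $1\leq i\leq N$, such that:
\begin{enumerate}
\item[(a)] for all $t<l$ and all $i,j$, we have $\Lambda(y^t_i,y^{t+1}_j)$ if and only if $i=j$;
\item[(b)] for all $i\neq j$, we have $\Lambda(y^0_i)\cap\Lambda(y^0_j)=\{u\}$ and $\Lambda(y^l_i)\cap\Lambda(y^l_j)=\{v\}$.
\end{enumerate}
This is a first-order condition on $\Lambda$, so $K\in\calR$. It is symmetric in $u$ and $v$.

\begin{claim}\label{c:sandwich}
If $u,v$ are adjacent, then $K(u,v)$. If $K(u,v)$, then $u,v$ lie in a common block.
\end{claim}

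\begin{proof}
Suppose $u,v$ are adjacent, and take $U$ and the $y^t$ from Claim~\ref{c:path}. Choose $g_1,\ldots,g_N\in G$ fixing $u$ and $v$ and taking $U$ to distinct branches, and let $y^t_i$ be the image of $y^t$ under $g_i$. Then (b) follows from Claim~\ref{c:path}(i). For $i\neq j$, every path from $y^t_i$ to $y^{t+1}_j$ passes through $u$ or $v$, and the $g_i$ preserve distances to these two vertices. So $d(y^t_i,y^{t+1}_j)>n$ by Claim~\ref{c:path}(ii), and (a) follows.

Now suppose that $K(u,v)$ holds, with witnesses $y^t_i$, and that $u,v$ lie in no common block. By Lemma~\ref{lem:tree}(iii) they lie in distinct branches $U,U'$ at some edge $e$. The graph $\Gamma$ is the free amalgam over $e$ of its induced subgraphs on $U\cup e$ and on $V\setminus U$. Suppose $y,y'\in U$ satisfy the same formulas of rank at most $\rho$ in the first of these subgraphs, with the ends of $e$ named. Combining a winning Ehrenfeucht--Fra\"iss\'e strategy on $U\cup e$ with the identity on $V\setminus U$, we get $\Lambda(y,z)\Leftrightarrow\Lambda(y',z)$ for all $z\notin U$.

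By (a), it follows that for each $t<l$ there are at most $\theta$ indices $i$ with $y^t_i\in U$ and $y^{t+1}_i\notin U$. The same bound holds with $t$ and $t+1$ exchanged. So for at least three indices $i$ the sequence $y^0_i,\ldots,y^l_i$ lies entirely inside $U$ or entirely outside $U$. Two of these, with indices $i\neq j$, lie on the same side.

Suppose they lie outside $U$. By Lemma~\ref{lem:sym}(ii), some element of $G$ fixes $y^0_i$ and $y^0_j$ and moves $u$. This contradicts (b). If instead they lie inside $U$, then they lie outside $U'$, and the same argument applies to $y^l_i$, $y^l_j$ and $v$.
\end{proof}

\begin{claim}\label{c:edge}
$E\in\calR$.
\end{claim}

\begin{proof}
Let $S(x,y)$ say that there are three pairwise $K$-related vertices, each equal or $K$-related to $x$, and each equal or $K$-related to $y$. If $x,y$ lie in a block, then three universal vertices of that block witness $S(x,y)$. Conversely, given three witnesses, Claim~\ref{c:sandwich} and Lemma~\ref{lem:tree}(ii) give a block containing them and $x$, and a block containing them and $y$. These blocks are equal by Lemma~\ref{lem:tree}(i). So $S$ is the relation of lying in a common block.

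Two distinct vertices are adjacent if and only if they lie in two different blocks. By Lemma~\ref{lem:tree}, this happens if and only if $S(x,y)$ holds and there are $z,z'$, each $S$-related to both $x$ and $y$, with $\neg S(z,z')$.
\end{proof}

In particular, $E$ is definable in $\calN$ with parameters. It remains to remove them.

\begin{claim}\label{c:parameters}
If $\phi(x,\bar y)$ is $\emptyset$-definable in $\calN$, then so is $\phi^\infty(\bar y)$.
\end{claim}

\begin{proof}
Let $\bbM$ be a saturated elementary extension of $\Gamma$, and let $\calN'$ be its reduct corresponding to $\calN$. By saturation, it suffices to show that each $h\in\Aut(\calN')$ preserves $\phi^\infty$. Call a set {\em bounded} if it is covered by finitely many balls of finite radius. By Lemma~\ref{lem:local}, the set $\phi(\bbM,\bar b)$ is bounded if $\phi^\infty(\bar b)$ fails, and has bounded complement if $\phi^\infty(\bar b)$ holds. So suppose, for a contradiction, that a set $X$ is bounded and that $h(X)$ has bounded complement, for some $h\in\Aut(\calN')$.

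Let $\bbM_h$ be the graph on the same vertices with adjacency relation $h^{-1}(E)$. It is isomorphic to $\bbM$, and $\calN'$ is a reduct of it too. The complement of $X$ is bounded in $\bbM_h$. Choose a finite set $F$ and $r\in{\mathbb N}$ such that:
\begin{itemize}
\item $E$ and $h^{-1}(E)$ are both $F$-definable in $\calN'$;
\item every element of $X$ is within distance $r$ of $F$ in $\bbM$;
\item every element outside $X$ is within distance $r$ of $F$ in $\bbM_h$.
\end{itemize}
By the first condition, $\bbM$ and $\bbM_h$ are interdefinable over $F$.

Choose $x$ at infinite distance from $F$ in $\bbM_h$. Then $x\in X$, so in $\bbM$ we have $d(x,c)\leq r$ for some $c\in F$. Lemma~\ref{lem:fan}(ii) is first-order for fixed $r$ and $|F|$, so it holds in $\bbM$; let $z$ be the vertex it provides. Then $z$ is at distance greater than $r$ from $F$, so $z\notin X$. Also, every geodesic from $z$ to $c$ passes through $x$. Hence $x$ is the only vertex on such a geodesic at distance $r+1$ from $z$. So $x$ is definable over $F\cup\{z\}$ in $\bbM$, and therefore in $\bbM_h$.

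However, in $\bbM_h$ the vertex $z$ is at finite distance from $F$, so $x$ is at infinite distance from $F\cup\{z\}$. By Lemma~\ref{lem:local}, the infinitely many vertices with this property all have the same type over $F\cup\{z\}$. This is a contradiction.
\end{proof}

By Claim~\ref{c:parameters}, every member of $\calR$ is $\emptyset$-definable in $\calN$. With Claim~\ref{c:edge}, this proves Theorem~\ref{thm:tame}(1). Taking $\calN=\Gamma$, we see that $S$ is $\emptyset$-definable in $\Gamma$. The block containing a given triangle is the set of vertices $S$-related to all three of its corners. So the blocks form a uniformly definable family, and $B$ is definable in $\Gamma$ with parameters. This proves Theorem~\ref{thm:tame}(2). \hfill$\Box$

\section{Proof of Theorem~\ref{thm:tame} -- stability, simplicity and NIP}\label{sec:stab}

In part (3), the implications from $T^*$ to $T$ follow from part (2). For the converses we describe the 1-types of $T^*$ over models.

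Since the blocks are uniformly definable, we may speak of the blocks of any model of $T^*$. They are models of $\Th(B)$, and every edge lies in one. Parts (i), (iv) and (v) of Lemma~\ref{lem:tree} are expressed by first-order schemes, so hold in every model. Let $\bbM\models T^*$ be saturated, of large cardinality $\kappa$; {\em small} means of size less than $\kappa$. The blocks of $\bbM$ are saturated of size $\kappa$. Hence a block with a distinguished finite tuple is determined up to isomorphism by the type of that tuple in the block.

\begin{lemma}\label{lem:room}
Let $\beta$ be a block of $\bbM$. Let $\bar s$ in $\beta$ and $\bar s'$ in $\bbM$ enumerate cliques of the same size, at most two. Then there are $\kappa$ blocks $\beta'$ with $(\beta',\bar s')\cong(\beta,\bar s)$ for which the sets $\beta'\setminus\bar s'$ lie in distinct components of $\bbM\setminus\bar s'$.
\end{lemma}

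\begin{proof}
In $\Gamma$, each arc lies in infinitely many blocks in which it has any prescribed type realised by an arc of $B$. Distinct blocks on an edge determine distinct branches. By saturation, this gives the case of size two.

If $\bar s'$ is a single vertex $u$, then by Lemma~\ref{lem:fan}(i) and saturation, $u$ has neighbours in $\kappa$ components of $\bbM\setminus\{u\}$. Apply the first case to an arc from $u$ into each of them. If $\bar s'$ is empty, use that $\bbM$ has $\kappa$ components, since $\Gamma$ has infinite diameter.
\end{proof}

\begin{definition}
Let $U$ be the union of a small family of blocks in a model of $T^*$. The {\em boundary} of a component $C$ of the complement of $U$ is the set of vertices of $U$ with a neighbour in $C$. We say that $U$, with its family of blocks, is {\em closed} if every edge within $U$ lies in a block of the family, and every boundary is a clique of size at most two.
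\end{definition}

The empty set is closed. A small directed union of closed sets is closed, since a failure would involve at most three vertices of the union and a finite connected set outside it.

\begin{lemma}\label{lem:grow}
Let $U$ be closed, and let $C$ be a component of its complement, with boundary $S$.
\begin{enumerate}
\item[(i)] If $\beta\supseteq S$ is a block with $\beta\setminus S\subseteq C$, then $U\cup\beta$ is closed. We say that $\beta$ is {\em attached along} $S$.
\item[(ii)] Every $x\in C$ lies in a closed set obtained from $U$ by successively attaching finitely many blocks, all contained in $C\cup S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every new edge lies in $\beta$. Every new component is contained in $C$, so its boundary lies in $\beta$, and Lemma~\ref{lem:tree}(iv) applies.

(ii) Note that $C$ is also a component of the complement of $S$, and that $\beta\setminus S$ is connected for every block $\beta$. So any block which contains $S$ and meets $C$ can be attached.

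Suppose first that $x$ has a neighbour $u\in S$. If $S=\{u\}$, attach a block containing $u$ and $x$. If $S=\{u,v\}$, take a path in $C$ from $x$ to a neighbour of $v$. By Lemma~\ref{lem:tree}(v) it meets a block $\beta\supseteq S$, which we attach. If $x\notin\beta$, let $w$ be the first vertex of the path lying in $\beta$. The new component of $x$ has boundary $\{u,w\}$, and contains a shorter path from $x$ to a neighbour of $w$. We finish by induction on the length of the path.

In general, if $S=\emptyset$ begin by attaching any block in $C$. Then use induction on the distance from $x$ to the closed set, applying the previous paragraph to the last vertex outside that set on a shortest path from $x$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every graph isomorphism $f\colon U\to U'$ between closed subsets of $\bbM$ extends to an automorphism of $\bbM$.
\end{lemma}

\begin{proof}
Suppose $\beta$ is attached to $U$ along $S$, and put $S':=f(S)$. Each block meets only one component of $\bbM\setminus S'$, so $U'$ meets fewer than $\kappa$ of them. By Lemma~\ref{lem:room}, $f|_S$ extends to an isomorphism from $\beta$ to a block $\beta'$ such that $\beta'\setminus S'$ lies in a component of $\bbM\setminus S'$ disjoint from $U'$. This is a component of the complement of $U'$, with boundary $S'$. So $\beta'$ is attached to $U'$ along $S'$, and $f$ extends to an isomorphism $U\cup\beta\to U'\cup\beta'$. By Lemma~\ref{lem:grow}(ii), a back-and-forth construction of length $\kappa$ now gives an automorphism.
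\end{proof}

Let $M\prec\bbM$ be small. A {\em block of $M$} will mean a block of $\bbM$ which is definable over $M$, and $U(M)$ denotes the union of these blocks. The set $U(M)$ is closed. Indeed, by Lemma~\ref{lem:grow}(ii) applied in $M$, any finite subset of $M$ lies in a closed union of finitely many blocks of $M$, and this union remains closed in $\bbM$. A closed set containing three universal vertices of a block contains the whole block. So $U(M)$ is a directed union of closed sets.

\begin{lemma}\label{lem:embedded}
Let $\beta$ be a block of $M$. Two finite tuples from $\beta$ which have the same type over $\beta\cap M$ in the graph $\beta$ have the same type over $M$ in $\bbM$.
\end{lemma}

\begin{proof}
Some automorphism of $\beta$ fixes $\beta\cap M$ pointwise and takes one tuple to the other. Any other block of $M$ meets $\beta$ in a finite $M$-definable set, hence inside $M$. As every edge of $U(M)$ lies in a block of $M$, this automorphism extends by the identity to an automorphism of $U(M)$. Apply Lemma~\ref{lem:extend}.
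\end{proof}

Let $x\in\bbM$. If $x\notin U(M)$, the {\em base} of $x$ over $M$ is the boundary $S$ of the component of $x$ in $\bbM\setminus U(M)$. Fix an enumeration $\bar s$ of $S$, and let $W$ be the union of finitely many blocks attached as in Lemma~\ref{lem:grow}(ii) to reach $x$. We call the isomorphism type of $(W,\bar s,x)$ a {\em tail} of $x$. If $x\in U(M)$, we put $S=W=\{x\}$. In either case, the base is empty or lies in a block of $M$.

We note three facts.
\begin{enumerate}
\item[(T1)] The type $\tp(x/M)$ is determined by $\tp(\bar s/M)$ and a tail. To see this for two such elements, first make their bases equal by an automorphism over $M$, and then apply Lemma~\ref{lem:extend} to the closed sets $U(M)\cup W$.
\item[(T2)] There are at most $\aleph_0+\mu$ tails, where $\mu$ is the number of types of finite tuples over $\emptyset$ in $\Th(B)$. This is because a tail is obtained by gluing finitely many blocks along finite tuples.
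\item[(T3)] A copy of a given tail can be attached to any closed set along any clique of the right size. This follows from the proof of Lemma~\ref{lem:extend}.
\end{enumerate}
We now treat the three properties in turn. Each of them can be tested on types in one variable \cite{shelah}.

\medskip
{\em Stability.} Suppose $\Th(B)$ is $\lambda$-stable, and $|M|\leq\lambda$. There are at most $\lambda$ blocks of $M$. By Lemma~\ref{lem:embedded}, each carries at most $\lambda$ types over $M$ of tuples of length at most two. Also $\mu\leq\lambda$. By (T1) and (T2), there are at most $\lambda$ 1-types over $M$.

\medskip
{\em Simplicity.} Suppose $\Th(B)$ is simple. We check that each type $p=\tp(x/M)$ does not divide over some countable subset of $M$; this characterises simplicity \cite[Section~7.2]{tz}. Let $\bar s$ enumerate the base of $x$, and choose a block $\beta$ of $M$ containing $\bar s$. Let $q$ be the type of $\bar s$ over $\beta\cap M$ in the graph $\beta$. Choose a countable $M'\prec M$ such that $\beta$ is a block of $M'$ and $q$ does not divide over $\beta\cap M'$.

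Let $(M_i:i<\omega)$ be an $M'$-indiscernible sequence with $M_0=M$, and let $p_i$ and $q_i$ be the corresponding conjugates of $p$ and $q$. The sequence $(\beta\cap M_i:i<\omega)$ is indiscernible over $\beta\cap M'$, so some $\bar s^*$ in $\beta$ realises all the $q_i$. Let $M^*$ be a small model containing all the $M_i$. By (T3), attach a copy of the tail of $x$ to $U(M^*)$ along $\bar s^*$, and let $x^*$ be the copy of $x$. Over each $M_i$, the vertex $x^*$ has base $\bar s^*$ and the same tail as $x$. By Lemma~\ref{lem:embedded} and (T1), it realises every $p_i$. So $p$ does not divide over $M'$.

\medskip
{\em NIP.} Let $M$ be countable, and let $M_1\succ M$ be small, $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Call a type over $M_1$ {\em invariant} if it is fixed by $\Aut(M_1/M)$. We use the following standard facts about countable theories \cite[Chapter~2]{simon}. In an NIP theory there are at most $2^{\aleph_0}$ invariant types of finite tuples. In a theory with the independence property, $M$ can be chosen so that there are $2^{2^{\aleph_0}}$ invariant 1-types.

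Suppose $\Th(B)$ is NIP, and let $\tp(x/M_1)$ be invariant. Let $\bar s$ enumerate the base of $x$ over $M_1$. There are at most two enumerations, so $\tp(\bar s/M_1)$ has at most two conjugates under $\Aut(M_1/M)$. As $M$ is a model, this type is therefore invariant.

If $\bar s$ lies in $M_1$, it follows that $\bar s$ lies in $M$. Otherwise there is exactly one block $\beta$ of $M_1$ containing $\bar s$, since distinct blocks of $M_1$ meet inside $M_1$. By invariance, $\beta$ is a block of $M$. By Lemma~\ref{lem:embedded}, the type of $\bar s$ over $\beta\cap M_1$ in the graph $\beta$ does not split over $\beta\cap M$. Since $\Th(B)$ is NIP, there are at most $2^{\aleph_0}$ such types. By Lemma~\ref{lem:embedded} again, there are at most $2^{\aleph_0}$ possibilities for $\tp(\bar s/M_1)$. By (T1) and (T2), the same bound holds for $\tp(x/M_1)$. Hence $T^*$ is NIP.

\medskip
This completes the proof of Theorem~\ref{thm:tame}. \hfill$\Box$

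\section{Proof of Theorem~\ref{thm:closed}}\label{sec:delta}

We first reduce to the case of a transitive structure $A$. In general, take $A$ to be a graph from Example~\ref{ex:gamma} which interprets $\calM$; it is transitive by Lemma~\ref{lem:sym}.

If $\calM$ is $\omega$-categorical we make a different choice. Assume its language is relational. Take a tuple with one entry from each orbit of $\Aut(\calM)$ on elements, and let $A$ be the orbit of this tuple. Equip $A$ with the finitely many relations which say that specified entries of its arguments are equal, or satisfy a basic relation of $\calM$. Then $A$ is transitive and bi-interpretable with $\calM$ without parameters. If $\calM$ is homogeneous then so is $A$, because an isomorphism between finite substructures of $A$ induces one between their sets of entries.

From now on, $A$, $s$ and $\Delta$ are as in Example~\ref{ex:delta}.

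\begin{lemma}\label{lem:colours}
The structure $A$ is interpretable in $\Delta$ without parameters, as the set of colours of edges. If $\alpha\in\Aut(A)$, then any isomorphism between finite subgraphs of $\Delta$ which acts on colours as $\alpha$ extends to an automorphism of $\Delta$ inducing $\alpha$.
\end{lemma}

\begin{proof}
We claim that distinct edges $e,f$ have the same colour if and only if there are cliques $K_1\supset e$, $K_2$ and $K_3\supset f$, each of size $s+1$, with $|K_1\cap K_2|\geq2$ and $|K_2\cap K_3|\geq2$. One direction is (A2).

For the other, let $c$ be the common colour. Extend the coloured graph on $e\cup f$ as follows, giving all new edges colour $c$. Complete $e$ and $f$ to cliques $K_1$ and $K_3$, using disjoint sets of new vertices. Choose edges $e'\subset K_1$ and $f'\subset K_3$ consisting of new vertices, and complete $e'\cup f'$ to a clique $K_2$ using further new vertices. A clique containing a new vertex lies in $K_1$, in $K_2$, in $K_3$ or in $e'\cup f'\cup(e\cap f)$. It is therefore monochromatic, and of size at most $s+1$. So the extension is admissible, and is realised in $\Delta$.

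Thus equality of colours is $\emptyset$-definable. For distinct $c_1,\ldots,c_r$, we have $A\models R(c_1,\ldots,c_r)$ if and only if some clique of size $s$ has exactly $m^R_i$ edges of colour $c_i$ for each $i$. Indeed, if the relation holds then such a clique is admissible, by the choice of the $m^R_i$; and the converse is (A3). This gives the interpretation.

Recolouring by $\alpha$ preserves admissibility, so it yields another Fra\"iss\'e limit of the same class. The last assertion follows by back-and-forth.
\end{proof}

By Lemma~\ref{lem:colours}, the map $\Aut(\Delta)\to\Aut(A)$ is onto. The orbit of a tuple of vertices is determined by its pattern of equalities and adjacencies, together with the $\Aut(A)$-orbit of its tuple of colours. So $\Delta$ is $\omega$-categorical if $A$ is. If $A$ is homogeneous, then $\Delta$ is homogeneous in the finite language consisting of adjacency, equality of colours, and the relations of $A$ applied to colours. This proves parts (2), (3) and (4) of the theorem.

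For part (1), let $X$ be either $\Delta$ or a saturated elementary extension of $\Delta$. In the second case the colours form an elementary extension of $A$. In both cases $X$ has the following properties.
\begin{enumerate}
\item[(X1)] Every finite admissible extension of a finite subgraph of $X$ is realised in $X$.
\item[(X2)] Every colour-preserving isomorphism between finite subgraphs extends to an automorphism.
\item[(X3)] $\Aut(X)$ is transitive on arcs.
\end{enumerate}
For $\Delta$, (X3) holds because $A$ is transitive. In the saturated case, (X1) holds because it is a first-order scheme. It makes the colour-preserving finite isomorphisms a back-and-forth system, so they are elementary, and (X2) follows. Finally, (X3) holds because all arcs have the same type.

\begin{proposition}\label{prop:delete}
If $\Aut(X)\leq H\leq\Sym(X)$ and $H$ does not preserve adjacency, then $H$ is highly transitive.
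\end{proposition}

\begin{proof}
Choose $h\in H$ and an edge $\{a,b\}$ which $h$ takes to a non-edge. Let $F\subset X$ be a finite set containing an edge. We show that some element of $H$ takes $F$ to a set with fewer edges. It will follow that every finite set can be taken to an independent set. By (X2), any two enumerated independent sets of the same finite size lie in one orbit, so this suffices.

By an {\em extension} we mean a finite admissible graph containing the coloured edge $\{a,b\}$, together with a linear order on its other vertices. The {\em type} of a pair $\{x,y\}$ in an extension is the isomorphism type over $a,b$ of the ordered coloured graph on $\{a,b,x,y\}$.

\medskip
{\em Claim.} There is a set $\Sigma$ of types such that every extension has a colour-preserving embedding $f$ into $X$ over $a,b$ with the following property: $hf(x)$ and $hf(y)$ are adjacent if and only if the type of $\{x,y\}$ is in $\Sigma$.

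\medskip
{\em Proof of Claim.} Fix an extension, and allow only the finitely many colours occurring in it. Regard extensions with these colours as ordered structures on the vertices other than $a,b$, with unary predicates recording the edges to $a$ and $b$. This class is defined by forbidding structures in which any two vertices are adjacent. So it is a Ramsey class, by the Ne\v{s}et\v{r}il--R\"odl theorem \cite{nr}.

Apply the Ramsey property once for each type, and embed the resulting extension in $X$ by (X1). We obtain an embedding of the given extension on which adjacency of $h$-images depends only on type. Any finitely many extensions embed in a common one, so by compactness a single set $\Sigma$ works for all. \hfill$\Box$

\medskip
Say that a type is {\em created} if it is the type of a non-edge and lies in $\Sigma$, and {\em deleted} if it is the type of an edge and does not lie in $\Sigma$. Call a vertex of an extension {\em free} if it is different from, and not adjacent to, both $a$ and $b$.

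By (X3), we may replace $F$ by an image in which a chosen edge has any colour we wish. By (X2) and the Claim, it is then enough to place a copy of $F$ in an extension so that none of its pairs has a created type and one has a deleted type. We use repeatedly that $X$ has no clique of size $s+2$.

\begin{enumerate}
\item No pair of free vertices has a created type. Otherwise an independent set of $s+2$ free vertices would be taken to a clique.

\item If a pair of free vertices has a deleted type, place $F$ on free vertices, with an edge of that type. By Step 1 we are done. So assume that no such type is deleted.

\item No pair $\{x,y\}$ with $y$ free has a created type; here $x$ may be $a$ or $b$. Otherwise, take a monochromatic clique of $s+1$ free vertices, each related to $x$ as $y$ is. By Step 2, this clique together with $x$ would be taken to a clique of size $s+2$.

\item Suppose a pair $\{x,y\}$ with $y$ free and $x\notin\{a,b\}$ has a deleted type. Amalgamate $F$ freely with $\{a,b,x,y\}$ over the edge $\{x,y\}$. All vertices of $F$ except perhaps $x$ are free, so by Step 3 we are done. So assume that no such type is deleted.

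\item No pair $\{x,y\}$ disjoint from $\{a,b\}$ has a created type. Otherwise, add a clique $K$ of $s$ free vertices, all joined to both $x$ and $y$, using one colour for the new edges. This is admissible, since $x$ and $y$ are not adjacent. By Step 4, the set $K\cup\{x,y\}$ would be taken to a clique.

\item If a pair disjoint from $\{a,b\}$ has a deleted type, amalgamate $F$ freely over that edge as in Step 4. By Step 5 we are done. So assume that no such type is deleted.

\item Suppose a pair $\{a,y\}$ has a deleted type, where $y\neq b$ and $y$ is not adjacent to $b$. Place $F$ so that it contains the edge $\{a,y\}$, amalgamating it freely with $\{a,b\}$ over $a$. The non-neighbours of $a$ in $F$ are free, so by Steps 3 and 5 we are done. So assume that no such type is deleted, and likewise with $a$ and $b$ exchanged.

\item No pair $\{a,x\}$ has a created type. Otherwise, add a clique $K$ of $s$ vertices, all joined to $a$ and $x$ but not to $b$, using one colour for the new edges. This is admissible, since $a$ and $x$ are not adjacent. By Steps 6 and 7, the set $K\cup\{a,x\}$ would be taken to a clique. The same holds for pairs $\{b,x\}$.
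\end{enumerate}
By Steps 5 and 8, no type at all is created. The type of $\{a,b\}$ is deleted. So we finish by placing $F$ with one of its edges on $\{a,b\}$.
\end{proof}

Taking $X=\Delta$ in Proposition~\ref{prop:delete}, we see that $\Aut(\Delta)$ is maximal-closed. Now let $X$ be saturated, and let $\calN$ be a definable reduct of $X$. If $\Aut(\calN)$ preserves adjacency, then by saturation adjacency is $\emptyset$-definable in $\calN$ (compare \cite[Section~5]{bm}). Otherwise $\Aut(\calN)$ is highly transitive, and $\calN$ is trivial. So $X$, and hence $\Delta$, has no proper non-trivial definable reducts. This completes the proof of Theorem~\ref{thm:closed}. \hfill$\Box$

\section{Consequences and questions}\label{sec:further}

Theorem~\ref{thm:closed} transfers pathologies of arbitrary structures to structures without reducts. We give two instances. The first shows that a classification of maximal-closed groups would include a classification of all countable vertex-transitive graphs.

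\begin{corollary}
Let $A$ and $A'$ be countably infinite vertex-transitive graphs, and form $\Delta(A)$ and $\Delta(A')$ using the same integers $s$ and $m^R_i$. The maximal-closed groups $\Aut(\Delta(A))$ and $\Aut(\Delta(A'))$ are isomorphic as permutation groups if and only if $A\cong A'$.
\end{corollary}

\begin{proof}
Each group has two orbits on pairs of distinct vertices, and adjacency is the one with no infinite clique. So the permutation group determines the graph $\Delta(A)$, which determines $A$ by Lemma~\ref{lem:colours}. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:ramsey}
There is a finitely homogeneous graph whose automorphism group is maximal-closed and has no oligomorphic extremely amenable subgroup. Thus the graph has no $\omega$-categorical Ramsey expansion.
\end{corollary}

\begin{proof}
By \cite{bhk}, there is a finitely homogeneous $\calM$ such that $\Aut(\calM)$ has no closed oligomorphic extremely amenable subgroup. Apply Theorem~\ref{thm:closed} to $\calM$. If $\Aut(\Delta)$ had an oligomorphic extremely amenable subgroup, the closure of its image in $\Aut(\calM)$ would again be oligomorphic and extremely amenable.
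\end{proof}

\begin{remark}
1. Thomas \cite{thomas} conjectured that finitely homogeneous structures have finitely many reducts. This has recently been refuted by Carnevale, Feller, Karl and Pinsker \cite{cfkp}. By Theorem~\ref{thm:closed}, their counterexample is interpretable without parameters in a finitely homogeneous structure which has exactly two reducts.

2. By Hrushovski's encoding (see \cite[Section~7.4]{hodges}), every countable $\omega$-categorical structure is interpretable in one with a finite language. So every such structure is interpretable in an $\omega$-categorical graph without proper non-trivial reducts.
\end{remark}

The graphs $\Delta(A)$ all have the independence property, while for the graphs $\Gamma(A)$ we have treated only definable reducts. The argument of Section~\ref{sec:def} does not apply to arbitrary invariant relations, which need not satisfy Lemma~\ref{lem:local}. This leaves the following.

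\begin{question}\label{q:group}
\begin{enumerate}
\item Is every countable stable structure in a finite language interpretable in a countable stable structure whose automorphism group is maximal-closed?
\item Is every finitely homogeneous NIP structure interpretable in a finitely homogeneous NIP structure with no proper non-trivial reducts?
\end{enumerate}
\end{question}

\end{document}
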